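\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
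\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Arnold Conjecture for K\"ahler Targets]{Arnold Conjecture for
Hamiltonian Field Theories with K\"ahler Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D40, 58E05, 58E20}

\begin{abstract}
We prove cup-length and Betti number estimates for Hamiltonian field
theories on any closed Riemann surface with any closed K\"ahler target. The
Hamiltonian is a $C^1$-bounded, possibly non-convex, perturbation of the
Hamiltonian of harmonic maps. The estimates hold below an explicit energy
threshold determined by the harmonic two-spheres of the target, and in
general this threshold cannot be raised. When there are no such spheres,
they hold for every perturbation and in every homotopy class. For
Hamiltonians growing like $|p|^r$ with $1<r<2$, it is enough to exclude
rational curves. This extends the theorem of Asselle and Fabert on flat
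tori.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

We establish Arnold-type lower bounds for Hamiltonian systems whose time is
a closed Riemann surface $\Sigma$ and whose configuration space is an
arbitrary closed K\"ahler manifold $Q$. These are first order elliptic
systems for a map $q\colon\Sigma\to Q$ and a momentum $p$. They stand in the
same relation to harmonic maps as Hamiltonian flows on a cotangent bundle do
to geodesics. We consider the Hamiltonians $|p|^2/2+F$, where $F$ and its
gradient are bounded. If $Q$ carries no harmonic two-spheres, we show that
the number of solutions in each homotopy class is bounded from below by the
topology of the corresponding component of the mapping space. For a general
$Q$, the same is true for the part of the topology visible below a certain
energy level. In particular, the null-homotopic solutions obey the classical
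Arnold bounds for $Q$ whenever an explicit Hofer-type size of $F$ is smaller
than the least energy of a harmonic sphere.

In the case of one-dimensional time, the estimates for cotangent bundles are
due to Cieliebak, \cite{Ci}. The two-dimensional theory was developed by
Brilleslijper and Fabert, \cite{BF}, with a cup-length estimate for
null-homotopic maps from $\T^2$ to a flat torus. Recently Asselle and
Fabert, \cite{AF}, proved that for a flat torus $Q=\T^{2n}$, any $\Sigma$
and any $C^2$-bounded $F$, every homotopy class contains at least $2n+1$
solutions. They also set up the theory for all K\"ahler targets and identify
the obstacle to extending their proof. In general, the Floer equation is then
a Fueter equation with only almost hyperk\"ahler fibers. It falls outside
Walpuski's compactness theory, \cite{Wa}, and a comparable theory for it is
stated in \cite[Section 2.2]{AF} to be open. We refer to \cite{AF} for
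further work on the Floer theoretic approach. For Dirac type equations with
flat targets, analogous estimates were obtained by Hohloch, Noetzel and
Salamon, \cite{HNS}, using Floer theory, and by Ginzburg and Hein,
\cite{GH1,GH2}, using the finite--dimensional reduction of Conley and
Zehnder, \cite{CZ}.

Our argument makes no use of the Floer equation. The reduction of
\cite{CZ,GH2} is not available either, since maps to a curved target cannot
be split into low and high modes. Nor can we pass to a Lagrangian, since the
Hamiltonian need not be convex in $p$. Instead, we confine the derivative
$\partial q$, rather than $q$, to a finite--dimensional space. This yields a
thickened moduli space of (anti-)holomorphic maps, of the kind used in
Kuranishi charts; see, e.g., \cite{AMS}. Over this finite--dimensional
manifold the action functional becomes a generating function, to which
ordinary Morse and Ljusternik--Schnirelman theories apply. To pass to the
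limit, we slow down the growth of the kinetic term. This is a Legendre dual
form of the perturbation of Sacks and Uhlenbeck, \cite{SU,Uh}, and a blow-up
argument shows that it does not affect the solutions we find.

\section{Arnold Conjecture for K\"ahler Targets}
\label{sec:main}

\subsection{Action Functional}
\label{sec:action}
Let $(\Sigma,j)$ be a closed connected Riemann surface with a conformal
metric, and let $(Q,J,\omega)$ be a closed connected K\"ahler manifold, with
$\omega=\langle J\cdot,\cdot\rangle$. Functions on $\Sigma$ are integrated
against the area form. The phase space is the Hermitian vector bundle
$$
W\to\Sigma\times Q,\qquad W_{(x,q)}=\Hom_\C(T_x\Sigma,T_qQ),
$$
where $|p|$ is the length of the value of $p$ on a unit vector. (Taking
Hermitian adjoints identifies $W$ with the bundle used in \cite{AF}.) For a
map $q\colon\Sigma\to Q$, set
$$
Dq=dq-J\circ dq\circ j\quad\text{and}\quad E(q)=\frac12\int_\Sigma|dq|^2 .
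$$
Then $Dq$ is a section of $W$ along the graph of $q$, and
\begin{equation}
\label{eq:kahler}
\frac12\int_\Sigma|Dq|^2=E(q)+\int_\Sigma q^*\omega .
\end{equation}
The linearization of $D$ at $q$ is the operator
$D_q\eta=\nabla\eta-J\circ\nabla\eta\circ j$, acting on vector fields along
$q$. We write $D_q^*$ for its formal adjoint.

A Hamiltonian is a smooth function $H\colon W\to\R$. For a fixed
$x\in\Sigma$, the Levi--Civita connection of $Q$ splits the gradient of $H$
into a vertical part $\nabla^vH\in W$ and a horizontal part
$\nabla^hH\in TQ$. The action of a pair $(q,p)$, where $p$ is a section of
$W$ along the graph of $q$, is
$$
\cA_H(q,p)=\int_\Sigma\big(\langle p,Dq\rangle-H(x,q,p)\big).
$$
Its critical points are given by the Hamilton equations
\begin{equation}
\label{eq:ham}
Dq=\nabla^vH(x,q,p),\qquad D_q^*p=\nabla^hH(x,q,p).
\end{equation}
By a \emph{solution} for $H$ we mean a smooth solution of \eqref{eq:ham}.
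Its homotopy class and its energy are those of $q$. A solution is
\emph{non-degenerate} if the linearization of \eqref{eq:ham} at it has
trivial kernel. For $H=|p|^2/2$, the solutions are the pairs $(q,Dq)$ with
$q$ harmonic.

Let us call a smooth function $F\colon W\to\R$ \emph{admissible} if $F$,
$\nabla^vF$ and $\nabla^hF$ are bounded. Denote by $F_x$ the restriction of
$F$ to the part of $W$ lying over $x\in\Sigma$, and put
$$
\|F\|=\int_\Sigma\Big(\sup F_x-\inf F_x+\frac12\sup|\nabla^vF_x|^2\Big).
$$
This quantity involves neither $\nabla^hF$ nor any second derivatives. When
$F$ does not depend on $p$, it is the direct analog of the Hofer norm.

\subsection{Energy Threshold}
Denote by $\hbar$ the infimum of the energies of non-constant harmonic maps
$S^2\to Q$. It is positive by \cite{SU}, and $\hbar=\infty$ if there are no
such maps. Let $\hbar_J\geq\hbar$ be the same infimum taken over
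holomorphic, or equivalently anti-holomorphic, spheres.

Fix a connected component $\cC$ of $C^0(\Sigma,Q)$. All maps in $\cC$ induce
the same homomorphism $\pi_1(\Sigma)\to\pi_1(Q)$, up to conjugation. Let
$m(\cC)\geq0$ be the infimum of $E$ over all smooth maps which induce this
homomorphism, whether or not they lie in $\cC$. The threshold in our main
theorem is $m(\cC)+\hbar$.

\subsection{Arnold Conjecture}
A \emph{family} in $\cC$ is a map $f\colon X\to\cC$,
$\lambda\mapsto f_\lambda$, where $X$ is a non-empty compact polyhedron and
the maps $f_\lambda$ are smooth and depend continuously on $\lambda$ in the
$C^\infty$-topology. Set $E(f)=\max_\lambda E(f_\lambda)$.

Fix a field $\F$, over which all cohomology is taken. Let $\CL(f)$ be the
largest $k\geq0$ such that $f^*(u_1\cup\dots\cup u_k)\neq0$ for some classes
$u_i\in\HH^{>0}(\cC)$, and let $\SB(f)$ be the rank of
$f^*\colon\HH^*(\cC)\to\HH^*(X)$. For a space in place of $f$, the same
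symbols stand for its cup-length and its total Betti number, which may be
infinite.

\begin{Theorem}
\label{thm:main}
Let $H=|p|^2/2+F$ with $F$ admissible, and let $f$ be a family in $\cC$ such
that
\begin{equation}
\label{eq:threshold}
E(f)+\|F\|<m(\cC)+\hbar .
\end{equation}
Then $H$ has at least $\CL(f)+1$ solutions in $\cC$. If all solutions in
$\cC$ are non-degenerate, there are at least $\SB(f)$ of them.
\end{Theorem}

\begin{Corollary}
\label{cor:main}
Let $H=|p|^2/2+F$ with $F$ admissible.
\begin{itemize}
\item[(i)] If $\|F\|<\hbar$, then $H$ has at least $\CL(Q)+1$ null-homotopic
solutions, and at least $\SB(Q)$ if they are all non-degenerate.
\item[(ii)] If $\|F\|<\hbar$, then every homomorphism
$\pi_1(\Sigma)\to\pi_1(Q)$ is induced, up to conjugation, by a solution.
\item[(iii)] If $Q$ has no non-constant harmonic spheres, then every
component $\cC$ contains at least $\CL(\cC)+1$ solutions, and at least
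$\SB(\cC)$ if they are all non-degenerate.
\end{itemize}
\end{Corollary}

\begin{proof}
For (i), take the family of constant maps, with $X=Q$. It has zero energy,
and evaluation at a point of $\Sigma$ is a left inverse to it. For (ii),
take a single map inducing the given homomorphism, with energy close to the
infimum. In (iii), condition \eqref{eq:threshold} always holds. Any finite
set of homology classes of $\cC$ is carried by a map from a compact
polyhedron, and this map is homotopic to a family by smoothing in the
$\Sigma$-variable.
\end{proof}

For a flat torus, every $\cC$ is homotopy equivalent to $\T^{2n}$. In this
case the first half of (iii) is the main theorem of \cite{AF}, without the
bound on the second derivatives of $F$, and the second half gives $2^{2n}$
solutions.

When the Hamiltonian grows more slowly, only holomorphic spheres matter.

\begin{Theorem}
\label{thm:sub}
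Assume that $Q$ has no non-constant holomorphic spheres. Let $H$ be a
Hamiltonian such that, for some $1<r<2$ and $\kappa>0$, the function
$H-\kappa|p|^r$ and its vertical and horizontal gradients are bounded on
$\{|p|\geq1\}$. Then every component $\cC$ contains at least $\CL(\cC)+1$
solutions, and at least $\SB(\cC)$ if they are all non-degenerate.
\end{Theorem}

\begin{Remark}
Corollary \ref{cor:main}(i) is a counterpart of Chekanov's theorem,
\cite{Ch}, with harmonic spheres in place of holomorphic spheres and disks.
If $F$ is independent of $p$, the solutions are harmonic maps with a
potential, and the perturbation method of \cite{SU,Uh} applies directly to
the Lagrangian. The difficulty addressed here is that $p\mapsto\nabla^vH$ is
in general not invertible, so that $\cA_H$ remains strongly indefinite.
\end{Remark}

\begin{Remark}
The right hand side of \eqref{eq:threshold} cannot be increased in general;
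see Example \ref{ex:sharp}. That example concerns a non-trivial homotopy
class. We do not know whether the condition $\|F\|<\hbar$ can be removed from
Corollary \ref{cor:main}(i) for targets such as $\CP^n$.
\end{Remark}

\section{Harmonic Spheres and Compactness}
\label{sec:spheres}

\subsection{Examples}

\begin{Example}[Upper Curvature Bounds]
A non-constant harmonic sphere is a branched minimal immersion, \cite{SU}.
Thus, by the Gauss equation and the Gauss--Bonnet formula,
$\hbar\geq4\pi/k_0$ when the sectional curvature of $Q$ is at most $k_0>0$.
For $\CP^n$ with holomorphic sectional curvature $4$, this gives
$\hbar=\pi$, the area of a line. Hence there are at least $n+1$
null-homotopic solutions on any $\Sigma$ as soon as $\|F\|<\pi$.
\end{Example}

\begin{Example}[No Harmonic Spheres]
We have $\hbar=\infty$ if $Q$ has non-positive sectional curvature. The same
holds for a Riemannian product of surfaces of positive genus with arbitrary
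metrics, because a harmonic sphere in a Riemann surface is holomorphic or
anti-holomorphic. For instance, for $\T^2$ with any metric, every homotopy
class contains at least three solutions, and four in the non-degenerate case.
\end{Example}

\begin{Example}[No Rational Curves]
Theorem \ref{thm:sub} applies to every K\"ahler metric on a manifold with
$\pi_2(Q)=0$. It also applies to some simply connected targets, such as K3
surfaces with trivial Picard group. For these it gives at least $3$
null-homotopic solutions, and $24$ in the non-degenerate case, with no
restriction on the size of the perturbation.
\end{Example}

\begin{Example}[Optimality of the Threshold]
\label{ex:sharp}
Let $\Sigma$ be a torus, $Q$ the unit sphere, $\cC$ the class of degree one,
and $F=0$. Then $m(\cC)+\hbar=4\pi$. Concentrating a conformal sphere near a
point of $\Sigma$, we obtain maps in $\cC$ with energy arbitrarily close to
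$4\pi$. However, $\cC$ contains no harmonic map by a theorem of Eells and
Wood, \cite{EW}. Thus Theorem \ref{thm:main} fails if $4\pi$ is replaced by
any larger number.
\end{Example}

\subsection{Bubbling}
\label{sec:bubbling}
From now on, $s>2$ and $s'=s/(s-1)$. We embed $Q$ in a Euclidean space and
use this embedding to define Sobolev norms of maps and vector fields. The
$L^t$-norm is denoted by $\|\cdot\|_t$. Let $\cM$ be the Banach manifold of
$W^{1,s}$-maps lying in $\cC$, and write $m=m(\cC)$.

We will need two standard facts about vector-valued functions on the disks
$B_1\subset B_2\subset\C$; cf.\ \cite[Appendices B and C]{MS}. Both hold
equally with $\partial$ in place of $\bar\partial$.
\begin{itemize}
\item[(CZ)] For $1<t<\infty$, we have
$\|w\|_{W^{1,t}(B_1)}\leq
C\big(\|\bar\partial w\|_{L^t(B_2)}+\|w\|_{L^1(B_2)}\big)$.
\item[(CR)] Let $w\in L^{s'}(B_2)$ be a weak solution of
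$\bar\partial w=Aw+g$, where $A\in L^s$ is real-linear and $g\in L^t$ with
$s'\leq t\leq s$. Then $w\in W^{1,t}(B_1)$, with a bound depending only on
bounds for $\|w\|_{s'}$, $\|A\|_s$ and $\|g\|_t$.
\end{itemize}
The first one is the Calder\'on--Zygmund estimate. To deduce the second,
write $Aw=A'w$ with $A'$ complex-linear and $|A'|\leq|A|$. On disks whose
radius depends only on $\|A\|_s$, the contraction principle gives a matrix
function $\Gamma$ with $\bar\partial\Gamma=-\Gamma A'$ and $\Gamma^{\pm1}$
bounded in $W^{1,s}$. Then (CZ) applies to $\bar\partial(\Gamma w)=\Gamma g$.

In holomorphic coordinates on $\Sigma$ and $Q$, the operator $D$ is simply
the linear operator $2\partial$. Hence (CZ) can be used for maps to $Q$
wherever their images are small.

Given maps $q_k$ from a domain in $\C$ to $Q$, we say that a non-constant
map $v\colon\C\to Q$ is a \emph{bubble} of $q_k$ if, along a subsequence,
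$q_k(z_k+r_kz)\to v(z)$ in $W^{1,s}_{loc}(\C)$. Here $r_k\to0$ and the points
$z_k$ stay in a compact subset of the domain. For maps defined on $\Sigma$,
we use the same term in a conformal chart.

\begin{Lemma}
\label{lem:alt}
Let $q_k$ be $W^{1,s}$-maps from an open set $U\subset\C$ to $Q$, with $Dq_k$
bounded in $L^s(U)$. Then either $q_k$ is bounded in $W^{1,s}_{loc}(U)$ or it
has an anti-holomorphic bubble.
\end{Lemma}

\begin{proof}
Choose $\delta>0$ so that every subset of $Q$ of diameter at most $\delta$
lies well inside one of finitely many holomorphic charts. Fix a closed disk
$B\subset U$ and $\rho_0>0$ such that the closed $\rho_0$-neighborhood of $B$
lies in $U$. The function
$$
\rho_k(z)=\sup\{\rho\leq\rho_0\mid\diam q_k(B_\rho(z))\leq\delta\}
$$
is positive and $1$-Lipschitz on $B$. Let $d(z)=\dist(z,\partial B)$, and let
$z_k$ be a maximum point of $d/\rho_k$. If the maxima are bounded, then (CZ)
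bounds $q_k$ in $W^{1,s}$ on compact subsets of the interior of $B$.

Otherwise, along a subsequence, $r_k=\rho_k(z_k)\to0$ and
$d(z_k)/r_k\to\infty$. Moreover, $\rho_k\geq r_k/2$ within distance
$d(z_k)/2$ of $z_k$. The maps $v_k(z)=q_k(z_k+r_kz)$ therefore satisfy
$\diam v_k(B_1)=\delta$ and $\diam v_k(B_{1/2}(z))\leq\delta$ for $z$ in disks
exhausting $\C$. Also $\|Dv_k\|_s=O(r_k^{1-2/s})$. By (CZ), a subsequence
converges locally uniformly to a non-constant anti-holomorphic map. Applying
(CZ) to the differences, we obtain convergence in $W^{1,s}_{loc}$.
\end{proof}

\begin{Lemma}
\label{lem:cost}
Assume that a sequence $q_k\in\cM$ with $E(q_k)\leq E_*$ has a harmonic
bubble $v$. Then $v$ extends to a harmonic sphere, and $m+E(v)\leq E_*$.
\end{Lemma}

\begin{proof}
By conformal invariance, $E(v)\leq E_*$. A smooth harmonic map of finite
energy on a punctured disk extends smoothly across the puncture,
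\cite[Theorem 3.6]{SU}. Thus $v$ extends to $S^2$. In a chart of $Q$ centered
at $v(\infty)$, we have $|v|=O(|z|^{-1})$ and $|dv|=O(|z|^{-2})$.

Let $v_k$ be the rescaled maps. Fix a large $\rho$ and a cut-off function
$\chi$ which equals $0$ on $B_\rho$ and $1$ outside $B_{2\rho}$, with
$|d\chi|\leq2/\rho$. On $B_{2\rho}$, replace $v_k$ by $\chi v_k$, understood
as the constant $v(\infty)$ on $B_\rho$. This changes $q_k$ only on a disk,
and hence does not change the induced homomorphism of fundamental groups.
Since $W^{1,s}$-maps can be approximated by smooth ones, it follows that
$$
m\leq E_*-E(v|_{B_\rho})+O(\rho^{-2})+o(1)\quad\text{as }k\to\infty .
$$
It remains to let $\rho\to\infty$.
\end{proof}

The two lemmas together show that for any $b$ and any $E_*<m+\hbar_J$,
\begin{equation}
\label{eq:bounded}
\{q\in\cM\mid E(q)\leq E_*,\ \|Dq\|_s\leq b\}
\text{ is bounded in }W^{1,s}.
\end{equation}

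\subsection{Modifying the Kinetic Term}
For each $s>2$ and $R\geq1$, fix a smooth positive function $\theta$ on
$[0,\infty)$ such that $\theta=1$ on $[0,R]$ and
$$
0\leq t\theta'(t)/\theta(t)\leq s-2,
$$
with equality on the right for large $t$. Define $\ell$ by $\ell(0)=0$ and
$\ell'(t)=t\theta(t)$. Since $(t\ell')'\leq s\ell'$, we have
\begin{equation}
\label{eq:ell}
t^2/2\leq\ell(t)\quad\text{and}\quad t\ell'(t)\leq s\,\ell(t).
\end{equation}
On any Euclidean space, the function $L(\xi)=\ell(|\xi|)$ is convex, and its
gradient $L'(\xi)=\theta(|\xi|)\xi$ is a diffeomorphism. Let $K=K_{s,R}$ be
the Legendre transform of $L$. This is a smooth radial function with
$K'=(L')^{-1}$. It equals $|p|^2/2$ for $|p|\leq R$. For large $|p|$, it is a
positive multiple of $|p|^{s'}$ plus a constant. Regarded as a function on
$W$, it has $\nabla^hK=0$.

\begin{Proposition}
\label{prop:cutoff}
Let $F$ be admissible and $E_*<m+\hbar$. If $R$ is large enough and $s$ is
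close enough to $2$, then every solution for $K_{s,R}+F$ in $\cC$ with energy
at most $E_*$ satisfies $|p|<R$.
\end{Proposition}

\begin{proof}
Assume the contrary. Then there are $R_k\to\infty$, $s_k\to2$ and solutions
$(q_k,p_k)$ such that $\xi_k=K_k'(p_k)$ satisfies $M_k:=\max|\xi_k|\geq R_k$.
We may assume that the maximum is attained at points $z_k$ converging in a
conformal chart, where the metric is $\mu^2|dz|^2$. Set
$r_k=1/(\mu(z_k)M_k)$ and $v_k(z)=q_k(z_k+r_kz)$. Consider the vector fields
along $v_k$ given by
$$
\hat\xi_k=\xi_k(r_k\partial_1)\quad\text{and}\quad
w_k=\frac{p_k(r_k\partial_1)}{\theta_k(M_k)}
=\frac{\theta_k(|\xi_k|)}{\theta_k(M_k)}\,\hat\xi_k .
$$
Write $t=|\xi_k|/M_k\leq1$. Then $|\hat\xi_k|=(1+o(1))t$ locally uniformly,
and the last fraction lies between $t^{s_k-2}$ and $1$. Since
$t-t^{s_k-1}\to0$ uniformly on $[0,1]$, we get $w_k-\hat\xi_k\to0$. As the
gradient of $F$ is bounded, equations \eqref{eq:ham} become
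\begin{equation}
\label{eq:rescaled}
\partial_1v_k-J\partial_2v_k=w_k+o(1),\qquad
\nabla_1w_k+J\nabla_2w_k=o(1),
\end{equation}
locally uniformly on $\C$. Furthermore, $|w_k|\leq1+o(1)$ and $|w_k(0)|=1$.

Let us use Lemmas \ref{lem:alt} and \ref{lem:cost} with exponent $4$. An
anti-holomorphic bubble of $v_k$ would be a bubble of $q_k$, which is
impossible because $E_*<m+\hbar$. Hence $v_k$ is bounded in $W^{1,4}_{loc}$.
By (CZ) and \eqref{eq:rescaled}, so is $w_k$. Along a subsequence, both
converge locally uniformly, and then $v_k\to v$ in $W^{1,4}_{loc}$ by (CZ).
The limit $(v,w)$ satisfies \eqref{eq:rescaled} without the error terms, and
is smooth by bootstrapping. Since $\nabla$ is torsion-free and $\nabla J=0$,
$$
\nabla_1\partial_1v+\nabla_2\partial_2v
=(\nabla_1+J\nabla_2)(\partial_1v-J\partial_2v)=0 .
$$
Thus $v$ is harmonic, and it is non-constant because $|w(0)|=1$. This
contradicts Lemma \ref{lem:cost}.
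\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sub}}
\label{sec:proofs}

Throughout this section, $K=K_{s,R}$, the function $F$ is admissible, and $f$
is a family in $\cC$. We introduce the generating functions, state the count
of solutions for $K+F$ as Proposition \ref{prop:count}, and derive both
theorems from it. The remainder of the section is the proof of that
proposition. Let us write
$$
F_+=\int_\Sigma\sup F_x,\qquad F_-=\int_\Sigma\inf F_x,\qquad
\beta(x)=\sup|\nabla^vF_x|,\qquad\beta_\infty=\sup\beta,
$$
and denote by $a$ the common value of $\int q^*\omega$ on $\cM$.

\subsection{Generating Functions}
Realize $W$ isometrically as a subbundle of a trivial bundle with fiber
$\R^N$, and let $\Pi$ be the orthogonal projection onto $W$. We view $\Pi$ as
a section of $\Hom(\R^N,W)$ and set $S_\eta=\nabla_\eta\Pi$ for $\eta\in TQ$.
Differentiating the identity $\Pi\Pi^*=I$, we find that
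\begin{equation}
\label{eq:skew}
\langle p,S_\eta p'\rangle+\langle p',S_\eta p\rangle=0
\quad\text{for }p,p'\in W_{(x,q)} .
\end{equation}
Extend $F$ to the trivial bundle as $G(x,q,y)=F(x,q,\Pi y)$. Then
\begin{equation}
\label{eq:G}
\partial_yG=\nabla^vF,\qquad
\partial_qG\cdot\eta=\langle\nabla^hF,\eta\rangle
+\langle\nabla^vF,S_\eta y\rangle .
\end{equation}
In particular, $|\partial_yG|\leq\beta$ and $|\partial_qG|\leq C(1+|y|)$.

Triangulate $\Sigma$, and let $V_n$ be the space of $\R^N$-valued functions
which are constant on each triangle of the $n$th barycentric subdivision. Let
$P_n$ be the projection to $V_n$ given by averaging over the triangles. It is
self-adjoint and has norm one on every $L^t$. As $n\to\infty$, it tends to the
identity strongly on $L^t$ for $t<\infty$, and in norm as an operator
$W^{1,s}\to L^\infty$. Note also that $K'(y)\in V_n$ for $y\in V_n$. Set
$$
\cT=\{(q,e)\in\cM\times L^s(\Sigma,\R^N)\mid Dq=\Pi e\},\qquad
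\cT_n=\{(q,e)\in\cT\mid e\in V_n\}.
$$
Our generating function is
$$
\Phi_n\colon\cT_n\times V_n\to\R,\qquad
\Phi_n(q,e,y)=\int_\Sigma\big(\langle y,e\rangle-K(y)-G(x,q,y)\big).
$$
Its derivative in $y$ is represented by the element
\begin{equation}
\label{eq:dy}
\partial_y\Phi_n=e-K'(y)-P_n\partial_yG\in V_n .
\end{equation}
The next lemma locates the points where this derivative is small.

\begin{Lemma}
\label{lem:apriori}
For every $c_+\in\R$, there exist $\delta_0>0$ and $b$, independent of $n$,
such that $\|e\|_s\leq b$ whenever
\begin{equation}
\label{eq:almost}
\Phi_n(q,e,y)\leq c_+\quad\text{and}\quad
\|\partial_y\Phi_n(q,e,y)\|_s\leq\delta_0 .
\end{equation}
Moreover, for $s\leq3$ and large $R$, conditions \eqref{eq:almost} imply that
\begin{equation}
\label{eq:energy}
E(q)+a\leq c_++F_++\frac12\int_\Sigma\beta^2+O(1/R),
\end{equation}
where the implied constant depends only on $\Sigma$, $F$ and $c_+$.
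\end{Lemma}

\begin{proof}
By \eqref{eq:dy}, we have $e=\xi+\zeta+\sigma$, where $\xi=K'(y)$,
$\zeta=P_n\partial_yG$ and $\|\sigma\|_s\leq\delta_0$. Here
$|\zeta|\leq\beta_\infty$ and $\|\zeta\|_2\leq\|\beta\|_2$. Set
$I=\int L(\xi)$. There is a constant $C_K\geq1$ with
$\|y\|_{s'}\leq C_K(1+I)$, and we take $\delta_0=1/(4RC_K)$. As
$\langle y,\xi\rangle-K(y)=L(\xi)$, the inequality $\Phi_n\leq c_+$ yields
\begin{equation}
\label{eq:I}
I+\int_\Sigma\langle y,\zeta\rangle\leq c_++F_++\frac{1+I}{4R}.
\end{equation}
Put $T=2s(\beta_\infty+1)$. By \eqref{eq:ell},
$|y|=\ell'(|\xi|)\leq\ell'(T)+sL(\xi)/T$, and so
$$
|\langle y,\zeta\rangle|\leq\beta_\infty\ell'(T)+L(\xi)/2 .
$$
Now \eqref{eq:I} gives an upper bound on $I$, and hence on $\|e\|_s$.

If $s\leq3$ and $R\geq6(\beta_\infty+1)$, then $\ell'(T)=T$, and the bound on
$I$ is independent of $s$ and $R$. We have $y=\xi$ where $|\xi|\leq R$, and
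$|y-\xi|\leq|y|\leq3L(\xi)/R$ elsewhere. Together with
$|\xi|^2/2\leq L(\xi)$, this gives
$$
\frac12|\xi+\zeta|^2\leq L(\xi)+\langle y,\zeta\rangle+\frac12|\zeta|^2
+\frac{3\beta_\infty}{R}L(\xi).
$$
Integrating, and using \eqref{eq:I} and $\|\sigma\|_2=O(1/R)$, we bound
$\|e\|_2^2/2$ by the right hand side of \eqref{eq:energy}. Finally,
$E(q)+a=\|\Pi e\|_2^2/2\leq\|e\|_2^2/2$ by \eqref{eq:kahler}.
\end{proof}

\begin{Proposition}
\label{prop:count}
Let $c_+>c_f:=\max_\lambda\int L(Df_\lambda)-F_-$, and let $\delta_0$ be as in
Lemma \ref{lem:apriori}. Assume that there is a number $E_*$, with
$E(f)\leq E_*<m+\hbar_J$, such that \eqref{eq:almost} implies $E(q)\leq E_*$
for all $n$. Then $K+F$ has at least $\CL(f)+1$ solutions in $\cC$ with energy
at most $E_*$. If all such solutions are non-degenerate, there are at least
$\SB(f)$ of them.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
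Pick $\epsilon>0$ with $E_*:=E(f)+\|F\|+2\epsilon<m+\hbar$. When
$R\geq\max|Df_\lambda|$, we have $c_f=E(f)+a-F_-$ by \eqref{eq:kahler}. Set
$c_+=c_f+\epsilon$. Then \eqref{eq:energy} reads
$E(q)\leq E(f)+\|F\|+O(1/R)$. Thus both Proposition \ref{prop:count} and
Proposition \ref{prop:cutoff} apply if $R$ is large and $s$ is close to $2$.
By the latter, the solutions counted by the former lie in $\{|p|<R\}$, where
$K+F=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Take $s'=r$ and $R=1$. For $\gamma>0$, replacing $H$ by
$\gamma^{-1}H(x,q,\gamma p)$ only rescales the momenta of the solutions, and
it multiplies $\kappa$ by $\gamma^{r-1}$. Hence we may assume that $F=H-K$ is
admissible. Choose any $c_+>c_f$. The bound $\|e\|_s\leq b$ and
\eqref{eq:kahler} give a bound $E_*\geq E(f)$ on $E(q)$. Since
$\hbar_J=\infty$, Proposition \ref{prop:count} applies.
\end{proof}

\subsection{Smoothness of the Base}
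Let us turn to the proof of Proposition \ref{prop:count}. Increase $b$, if
necessary, so that $\|Df_\lambda\|_s\leq b$ for all $\lambda$. Fix $E'$ with
$E_*<E'<m+\hbar_J$, and set
$$
\cN=\{(q,e)\in\cT\mid\|e\|_s<b+1,\ E(q)<E'\},\qquad\cN_n=\cN\cap\cT_n .
$$
By \eqref{eq:bounded}, the maps $q$ occurring in $\cN$ form a bounded set in
$W^{1,s}$, and hence a precompact set in $C^0$. Applying (CZ) to differences,
we conclude the following.
\begin{itemize}
\item[(C)] If $(q_k,e_k)\in\cN$ and $e_k$ converges in $L^s$, then a
subsequence of $q_k$ converges in $W^{1,s}$.
\end{itemize}
In particular, the subset of $\cN_n$ given by $\|e\|_s\leq b$ and
$E(q)\leq E_*$ is compact. We call it the \emph{core}. By our assumptions,
\begin{equation}
\label{eq:vertical}
\|\partial_y\Phi_n\|_s>\delta_0\quad\text{if $\Phi_n\leq c_+$ and $(q,e)$ is
not in the core.}
\end{equation}

The expression $Dq-\Pi e$ is a smooth section of the Banach bundle whose
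fiber consists of the $L^s$-sections of $W$ along the graph of $q$. At a zero,
its linearization is
\begin{equation}
\label{eq:lin}
(\eta,\dot e)\mapsto\cD\eta-\Pi\dot e,\quad\text{where}\quad
\cD\eta=D_q\eta-S_\eta e .
\end{equation}
Here $\cD\colon W^{1,s}\to L^s$ is a real-linear Cauchy--Riemann operator for
the complex structure $-J$, with coefficients in $L^s$. Thus it is Fredholm;
see \cite[Appendix C]{MS}. Its adjoint $\cD^*$ sends $L^{s'}$ to the dual of
$W^{1,s}$, whose norm we denote by $\|\cdot\|_*$.

\begin{Lemma}
\label{lem:mult}
Let $(q_k,e_k)\in\cN$, and let $p_k$ be sections of $W$ along the graphs of
$q_k$, bounded in $L^{s'}$. Assume that $\cD_k^*p_k=g_k+h_k$, where $g_k$ is
bounded in $L^1$ and $\|h_k\|_*\to0$. Then a subsequence of $p_k$ converges in
$L^{s'}(\Sigma,\R^N)$.
\end{Lemma}

\begin{proof}
We may assume that $q_k$ converges uniformly. Thus we can work on a small disk
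mapped by all $q_k$ into one holomorphic chart. For $\eta$ supported in this
disk,
$$
\int\langle p_k,\cD_k\eta\rangle
=\operatorname{Re}\int w_k\cdot(\partial\eta+A_k\eta).
$$
Here $A_k$ is bounded in $L^s$, and $w_k$ is obtained from $p_k$ by pointwise
linear isomorphisms which converge uniformly. Hence, for a cut-off function
$\chi$, the distribution $\partial(\chi w_k)$ is the sum of a sequence bounded
in $L^1$ and a sequence tending to zero in $W^{-1,s'}$. The inclusion
$L^1\subset W^{-1,s'}$ is compact, because $W^{1,s}\subset C^0$ is. Therefore,
a subsequence of $\partial(\chi w_k)$ converges in $W^{-1,s'}$. For functions
supported in a fixed compact subset of the disk, we have
$\|w\|_{s'}\leq C\|\partial w\|_{W^{-1,s'}}$; this is dual to the local
solvability of $\partial\colon W^{1,s}\to L^s$. The lemma follows.
\end{proof}

As a consequence, there exist $n_0$ and $C$ such that
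\begin{equation}
\label{eq:adjoint}
\|p\|_{s'}\leq C\big(\|\cD^*p\|_*+\|P_np\|_{s'}\big)
\end{equation}
for all $n\geq n_0$, all $(q,e)\in\cN$ and all $L^{s'}$-sections $p$ of $W$
along the graph of $q$. Indeed, otherwise we find $n_k\to\infty$ and sections
$p_k$ of norm one for which both terms on the right tend to zero. By the lemma,
a subsequence converges to some $p$ of norm one. Yet $p=\lim P_{n_k}p_k=0$.

The operator \eqref{eq:lin}, with $\dot e\in V_n$, has closed range, and its
adjoint is $p\mapsto(\cD^*p,-P_np)$. By \eqref{eq:adjoint}, it is surjective
for $n\geq n_0$. Thus $\cN_n$ is a smooth finite--dimensional manifold, and
$\Phi_n$ is a smooth function on
$$
Y_n=\cN_n\times V_n .
$$
We measure tangent vectors to $Y_n$ by the norm
$\|\eta\|_{W^{1,s}}+\|\dot e\|_s+\|\dot y\|_{s'}$, and covectors by the dual
norm. The norm of the $y$-derivative of $\Phi_n$ is then exactly
$\|\partial_y\Phi_n\|_s$.

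\subsection{Passing to the Limit}
The functions $\Phi_n$ satisfy the following uniform Palais--Smale condition,
of the type familiar from Galerkin methods.

\begin{Lemma}
\label{lem:PS}
Let $n_k\to\infty$, and let $(q_k,e_k,y_k)\in Y_{n_k}$ be points at which
$\Phi_{n_k}\leq c_+$ and $\|d\Phi_{n_k}\|\to0$. Then a subsequence converges in
$W^{1,s}\times L^s\times L^{s'}$ to $(q,Dq,p)$, where $(q,p)$ is a solution for
$K+F$ with $E(q)\leq E_*$. Along this subsequence, the values of $\Phi_{n_k}$
tend to $\cA_{K+F}(q,p)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:vertical}, the points $(q_k,e_k)$ eventually lie in the cores. By
\eqref{eq:dy}, the sequence $K'(y_k)$ is bounded in $L^s$, and so $y_k$ is
bounded in $L^{s'}$.

Consider the functional
$(\eta,\dot e)\mapsto\int(\langle y_k,\dot e\rangle-\partial_qG\cdot\eta)$ on
$W^{1,s}\oplus V_{n_k}$. Its restriction to the kernel of \eqref{eq:lin} has
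norm $o(1)$. By the Hahn--Banach theorem, we can subtract from it a functional
of norm $o(1)$ so that the difference vanishes on the kernel. The difference
then factors through the surjection \eqref{eq:lin}. In other words, there are
Lagrange multipliers $p_k\in L^{s'}$, sections of $W$ along the graphs of
$q_k$, such that
\begin{equation}
\label{eq:multipliers}
\|y_k-P_{n_k}p_k\|_{s'}\to0\quad\text{and}\quad
\|\cD_k^*p_k-\partial_qG(x,q_k,y_k)\|_*\to0 .
\end{equation}
Since $\partial_qG$ is bounded in $L^1$, estimate \eqref{eq:adjoint} shows that
$p_k$ is bounded in $L^{s'}$. By Lemma \ref{lem:mult}, we may assume that
$p_k\to p$ in $L^{s'}$, and then $y_k\to p$ as well. We may also assume that
$q_k\to q$ uniformly, so that $p$ is a section of $W$ along the graph of $q$.

The map $K'\colon L^{s'}\to L^s$ is continuous, and $\partial_yG$ is bounded and
continuous. Hence \eqref{eq:dy} gives
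$$
e_k\to e:=K'(p)+\nabla^vF(x,q,p)\quad\text{in }L^s .
$$
By (C), we have $q_k\to q$ in $W^{1,s}$. As $e$ takes values in $W$, we obtain
$Dq=\Pi e=e$, which is the first equation in \eqref{eq:ham}. In the limit,
\eqref{eq:multipliers} and \eqref{eq:G} give
$$
\int\langle p,D_q\eta\rangle=\int\big(\langle\nabla^hF,\eta\rangle
+\langle p,S_\eta K'(p)\rangle+\langle p,S_\eta\nabla^vF\rangle
+\langle\nabla^vF,S_\eta p\rangle\big).
$$
The last three terms add up to zero by \eqref{eq:skew}, since $K'(p)$ is a
multiple of $p$. This is the weak form of the second equation in
\eqref{eq:ham}. By (CR), we have $p\in W^{1,s}$, and then $(q,p)$ is smooth by
elliptic bootstrapping. The values converge because the convergence of
$(q_k,e_k,y_k)$ is strong.
\end{proof}

\subsection{Cup-Length Estimate}
We use the minimax values of generating functions, as in \cite{Vi}. Write
$Y_n^c=\{\Phi_n<c\}$ and $c_-=-F_+-1$, and fix $c'$ with $c_f<c'<c_+$. Since
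$\Phi_n(q,e,0)\geq-F_+$, we have
\begin{equation}
\label{eq:low}
Y_n^c\subset\{y\neq0\}\quad\text{for }c\leq-F_+ .
\end{equation}
Let $\tau\in\HH^*(Y_n,\{y\neq0\})$ be the pull-back of a generator of
$\HH^{\dim V_n}(V_n,V_n\smallsetminus0)$. For $u\in\HH^*(\cC)$, denote by
$\hat u$ the product of $\tau$ with the pull-back of $u$ under
$(q,e,y)\mapsto q$.

\begin{Lemma}
\label{lem:link}
Let $n$ be large. If $f^*u\neq0$, then the restriction of $\hat u$ to
$\HH^*(Y_n^{c'},Y_n^{c_-})$ is non-zero.
\end{Lemma}

\begin{proof}
First we move the family into $\cN_n$. The points $(f_\lambda,Df_\lambda)$ lie
in $\cN$. At these points the operator \eqref{eq:lin}, with
$\dot e\in V_{n_0}$, is surjective. Using a partition of unity on $X$, choose a
right inverse depending continuously on $\lambda$. By the implicit function
theorem, for every sufficiently small $\sigma\in L^s$, the equation
$$
Dq=\Pi(Df_\lambda+\sigma+\dot e),\qquad q=\exp_{f_\lambda}\eta,
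$$
has a unique small solution $(\eta,\dot e)$ in the image of this right inverse.
It depends continuously on $(\lambda,\sigma)$ and vanishes for $\sigma=0$. Take
$\sigma=P_nDf_\lambda-Df_\lambda$, which tends to zero uniformly in $\lambda$.
Since $V_{n_0}\subset V_n$, we obtain, for large $n$, continuous maps
$X\to\cN_n$, $\lambda\mapsto(q^n_\lambda,e^n_\lambda)$. They converge uniformly
to $(f_\lambda,Df_\lambda)$ in $W^{1,s}\times L^s$. In particular,
$q^n\colon X\to\cC$ is homotopic to $f$.

Now $\langle y,e\rangle-K(y)\leq L(e)$. Therefore, for large $n$, the map
$(\lambda,y)\mapsto(q^n_\lambda,e^n_\lambda,y)$ sends $X\times V_n$ into
$Y_n^{c'}$. Since $K$ is superlinear, it sends $X\times(V_n\smallsetminus B)$
into $Y_n^{c_-}$ for a large ball $B$. The pull-back of $\hat u$ under this map
of pairs is the cross product of $f^*u$ with a generator of
$\HH^*(V_n,V_n\smallsetminus B)$, and hence is non-zero.
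\end{proof}

Let $c_n(u)$ be the infimum of those $c\geq c_-$ for which $\hat u$ restricts
non-trivially to $\HH^*(Y_n^c,Y_n^{c_-})$. If $f^*u\neq0$ and $n$ is large,
then $-F_+\leq c_n(u)\leq c'$ by \eqref{eq:low} and Lemma \ref{lem:link}.

Choose classes $u_1,\dots,u_k$ of positive degree, where $k=\CL(f)$, whose
product has non-zero pull-back to $X$. Set $\alpha_0=1$ and
$\alpha_i=u_1\cup\dots\cup u_i$. After passing to a subsequence in $n$, the
limits $\gamma_i=\lim c_n(\alpha_i)$ exist, and
$$
-F_+\leq\gamma_0\leq\dots\leq\gamma_k\leq c' .
$$
We may assume that there are only finitely many solutions in $\cC$ with energy
at most $E_*$. We claim that each $\gamma_i$ is the action of one of them, and
that $\gamma_i<\gamma_{i+1}$. This will prove the first part of Proposition
\ref{prop:count}.

Put $c=\gamma_i$. Let $\cK\subset\cM$ be the finite set of maps $q$ coming from
solutions with action $c$ and energy at most $E_*$. Denote by $d(q)$ the
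$W^{1,s}$-distance from $q$ to $\cK$, with $d=\infty$ if $\cK$ is empty. Choose
$\rho\in(0,1)$ so small that $\{d<3\rho\}$ is a disjoint union of balls, each
contractible in $\cC$. By Lemma \ref{lem:PS}, there is a positive
$\delta<\min\{1,\delta_0,c_+-c'\}$ such that, for all large $n$,
$$
\|d\Phi_n\|>\delta\quad\text{on}\quad
Z_n=\{|\Phi_n-c|\leq\delta,\ d\geq\rho\}.
$$
Near every point of $Z_n$, pick a vector field of norm less than one along which
the derivative of $\Phi_n$ is less than $-\delta$. If the point does not lie
over the core, we take this field tangent to the fibers $V_n$, as we may by
\eqref{eq:vertical}. Otherwise, we use it only over a fixed compact neighborhood
of the core. Patch these fields, and the zero field on the complement of $Z_n$,
by a partition of unity. The resulting field has norm at most one and is tangent
to the fibers outside a compact subset of the base. Hence it is complete. Its
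flow does not increase $\Phi_n$, and on $Z_n$ it decreases $\Phi_n$ at a rate at
least $\delta$.

Set $\epsilon=\delta\rho/2$, and cover $Y_n^{c+\epsilon}$ by the open sets
$$
O_1=\big(Y_n^{c+\epsilon}\cap\{d>2\rho\}\big)\cup Y_n^{c-\epsilon}
\quad\text{and}\quad O_2=Y_n^{c+\epsilon}\cap\{d<3\rho\}.
$$
In time $\rho$, the function $d$ changes by at most $\rho$. Thus the flow deforms
$(O_1,Y_n^{c_-})$ into $(Y_n^{c-\epsilon},Y_n^{c_-})$. For large $n$, we have
$c_n(\alpha_i)>c-\epsilon$, and so $\hat\alpha_i$ vanishes on $(O_1,Y_n^{c_-})$.

If $\cK$ were empty, we would have $O_1=Y_n^{c+\epsilon}$, contradicting
$c_n(\alpha_i)\to c$. Hence $c$ is the action of a solution. Next, for $i<k$,
the class $u_{i+1}$ vanishes on $O_2$. It follows that $\hat\alpha_{i+1}$
vanishes on $(O_1\cup O_2,Y_n^{c_-})$, and therefore
$\gamma_{i+1}\geq c+\epsilon$. This proves the claim.

\subsection{Non-Degenerate Case}
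Assume now that the solutions in $\cC$ with energy at most $E_*$ are
non-degenerate and, as we may, finite in number. We will show that for large $n$
the critical points of $\Phi_n$ in $\{\Phi_n\leq c_+\}$ are non-degenerate and no
more numerous than these solutions.

A point $(q,e,y)\in Y_n$ is critical if and only if there is a multiplier
$p\in L^{s'}$ such that
\begin{gather}
\label{eq:lag1}
y=P_np,\qquad e=K'(y)+P_n\partial_yG(x,q,y),\\
\label{eq:lag2}
Dq-\Pi e=0,\qquad\cD^*p-\partial_qG(x,q,y)=0 .
\end{gather}
Substitute \eqref{eq:lag1} into the left hand sides of \eqref{eq:lag2}. This
defines an $L^s$-valued operator $\cF_n$ on pairs $(q,p)$ of class $W^{1,s}$.
Let $\cF$ be the operator obtained by replacing $P_n$ with the identity. As in
the proof of Lemma \ref{lem:PS}, identity \eqref{eq:skew} shows that $\cF$ is
the operator defining the Hamilton equations for $K+F$.

Fix a solution $(q_0,p_0)$, a chart centered at it, and a trivialization of the
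target bundle by parallel transport. On a small ball in this chart,
$\cF_n\to\cF$ in $C^1$. Indeed, $P_n$ enters only through the terms of order
zero, which are smooth pointwise functions of $(q,p,y,e)$. It is therefore enough
to see that $y$ and $e$, regarded as $L^\infty$-valued functions of $(q,p)$,
converge in $C^1$. This holds because $P_n$ has norm one on $L^\infty$ and
$P_n-I\to0$ in norm as an operator $W^{1,s}\to L^\infty$.

The derivative of $\cF$ at $(q_0,p_0)$ is a compact perturbation of
$D_{q_0}\oplus D_{q_0}^*$. It has index zero, and so is invertible by
non-degeneracy. Consequently, there is a ball around $(q_0,p_0)$ on which, for
all large $n$, the operator $\cF_n$ is injective and has invertible derivative.

Consider any sequence of critical points of $\Phi_{n_k}$ with $n_k\to\infty$ and
values at most $c_+$, and let $p_k$ be their multipliers. By Lemma \ref{lem:PS}
and its proof, a subsequence of $(q_k,p_k)$ converges to a solution $(q_0,p_0)$
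in $W^{1,s}\times L^{s'}$. We have $|\cD_k^*p_k|\leq C(1+|P_{n_k}p_k|)$, and the
coefficients of $\cD_k^*$ are bounded in $L^s$. By (CR), an $L^t$-bound on $p_k$
with $s'\leq t\leq s$ thus implies a $W^{1,t}$-bound. Starting with $t=s'$ and
using the Sobolev embeddings, we successively bound $p_k$ in some $L^t$ with
$t>2$, in $L^\infty$, and in $W^{1,s}$. Hence $p_k$, $y_k$ and $e_k$ converge
uniformly. Then $p_k\to p_0$ in $W^{1,s}$ by \eqref{eq:lag2} and (CZ).

We conclude that, for large $n$, every critical point in $\{\Phi_n\leq c_+\}$
gives a zero of $\cF_n$ in one of the above balls. By \eqref{eq:lag1}, it is
determined by this zero. Thus each solution accounts for at most one critical
point.

Let $(\eta,\dot e,\dot y)$ be in the kernel of the Hessian of $\Phi_n$ at such a
point. Since \eqref{eq:lin} is surjective, there is $\dot p\in L^{s'}$ such that
$(\eta,\dot e,\dot y,\dot p)$ satisfies the linearization of \eqref{eq:lag1} and
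\eqref{eq:lag2}. The last of these linear equations shows that
$\cD^*\dot p\in L^s$, and so $\dot p\in W^{1,s}$ by (CR). Hence $(\eta,\dot p)$
lies in the kernel of the derivative of $\cF_n$, and must vanish. By
\eqref{eq:lag1}, we then have $\dot y=0$ and $\dot e=0$. Thus the critical point
is non-degenerate.

Finally, choose regular values $c_1\in(c_-,-F_+)$ and $c_2\in(c',c_+)$ of
$\Phi_n$. Over any compact subset of $\cN_n$, the set
$\{c_1\leq\Phi_n\leq c_2\}$ is compact, since $\Phi_n\to-\infty$ as
$y\to\infty$. Away from the core, \eqref{eq:vertical} provides a bounded vector
field, tangent to the fibers, which decreases $\Phi_n$ at a uniform rate. We
obtain a complete gradient-like field, uniformly decreasing $\Phi_n$ outside a
compact subset of $\{c_1\leq\Phi_n\leq c_2\}$, and the Morse inequalities apply.
The number of critical points is therefore at least
$\dim\HH^*(Y_n^{c_2},Y_n^{c_1})$. By \eqref{eq:low}, the map $u\mapsto\hat u$ to
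this space is defined, and by Lemma \ref{lem:link} its kernel is contained in
$\ker f^*$. Hence the dimension is at least $\SB(f)$. This completes the proof
of Proposition \ref{prop:count}, and of Theorems \ref{thm:main} and
\ref{thm:sub}. \qed

\begin{thebibliography}{AMS}

\bibitem[AMS]{AMS} M. Abouzaid, M. McLean, I. Smith, Complex cobordism,
Hamiltonian loops and global Kuranishi charts, Preprint 2021,
arXiv:2110.14320.

\bibitem[AF]{AF} L. Asselle, O. Fabert, The Arnold conjecture for Hamiltonian
field theories on closed Riemann surfaces, Preprint 2026, arXiv:2612.28774.

\bibitem[BF]{BF} R. Brilleslijper, O. Fabert, Generalizing symplectic topology
from 1 to 2 dimensions, Preprint 2024.

\bibitem[Ch]{Ch} Yu.V. Chekanov, Lagrangian intersections, symplectic energy,
and areas of holomorphic curves, \emph{Duke Math.\ J.}, \textbf{95} (1998),
213--226.

\bibitem[Ci]{Ci} K. Cieliebak, Pseudo-holomorphic curves and periodic orbits on
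cotangent bundles, \emph{J. Math.\ Pures Appl.}, \textbf{73} (1994), 251--278.

\bibitem[CZ]{CZ} C. Conley, E. Zehnder, The Birkhoff--Lewis fixed point theorem
and a conjecture of V.I. Arnold, \emph{Invent.\ Math.}, \textbf{73} (1983),
33--49.

\bibitem[EW]{EW} J. Eells, J.C. Wood, Restrictions on harmonic maps of surfaces,
\emph{Topology}, \textbf{15} (1976), 263--266.

\bibitem[GH1]{GH1} V.L. Ginzburg, D. Hein, Hyperk\"ahler Arnold conjecture and
its generalizations, \emph{Internat.\ J. Math.}, \textbf{23} (2012);
arXiv:1105.0874.

\bibitem[GH2]{GH2} V.L. Ginzburg, D. Hein, The Arnold conjecture for Clifford
symplectic pencils, \emph{Israel J. Math.}, \textbf{196} (2013), 95--112.

\bibitem[HNS]{HNS} S. Hohloch, G. Noetzel, D. Salamon, Hypercontact structures
and Floer homology, \emph{Geom.\ Topol.}, \textbf{13} (2009), 2543--2617.

\bibitem[MS]{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic Curves and
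Symplectic Topology}, Second edition, Colloquium Publications, vol.\ 52, AMS,
Providence, RI, 2012.

\bibitem[SU]{SU} J. Sacks, K. Uhlenbeck, The existence of minimal immersions of
2-spheres, \emph{Ann.\ of Math.}, \textbf{113} (1981), 1--24.

\bibitem[Uh]{Uh} K. Uhlenbeck, Morse theory by perturbation methods with
applications to harmonic maps, \emph{Trans.\ Amer.\ Math.\ Soc.}, \textbf{267}
(1981), 569--583.

\bibitem[Vi]{Vi} C. Viterbo, Symplectic topology as the geometry of generating
functions, \emph{Math.\ Ann.}, \textbf{292} (1992), 685--710.

\bibitem[Wa]{Wa} T. Walpuski, A compactness theorem for Fueter sections,
\emph{Comment.\ Math.\ Helv.}, \textbf{92} (2017), 751--776.

\end{thebibliography}
\end{document}
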